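\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage[linkcolor=blue, colorlinks=true]{hyperref}

\title{Gluing stable modules along a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

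\begin{document}

\begin{abstract}
We give a short proof of G\'omez's theorem that the stable module $\infty$-category of a group of type $\Phi$ acting on a tree is the limit of those of the vertex and edge groups. Full faithfulness comes from one pullback square of modules. For essential surjectivity we amalgamate the given modules along the tree and observe that, seen from any vertex, this only adds projectives. The proof uses neither spectral sequences nor descent theory. A separate argument recovers the decompositions over orbit categories.
\end{abstract}

\maketitle

\section*{Introduction}

Questions about the modular representations of a finite group can often be reduced to subgroups by writing the stable module $\infty$-category as a limit \cite[Section 9]{Mat16}. This is particularly effective for the Picard group, since the Picard space commutes with limits.

For infinite groups of type $\Phi$, a stable module category was constructed by Mazza and Symonds \cite{MS19}. G\'omez enhanced it to a symmetric monoidal $\infty$-category $\StMod(kG)$, and his main result is the following decomposition \cite[Theorem 3.3]{Gom24}. Our purpose is to give a simpler proof of it (see Theorem \ref{thm:tree}). Both the quotient graph and the stabilizers may be infinite.

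\begin{introtheorem}
Suppose that a group $G$ of type $\Phi$ acts on a tree, with quotient graph $\Gamma$ and graph of groups $\sigma\mapsto G_\sigma$. Then restriction induces a symmetric monoidal equivalence
$$\StMod(kG)\xrightarrow{\ \simeq\ }\varprojlim_{\sigma\in\Gamma^\op}\StMod(kG_\sigma).$$
\end{introtheorem}

We know of two earlier routes to this result. In \cite{Gom24}, full faithfulness is obtained by comparing the Bousfield--Kan spectral sequence with the equivariant spectral sequence of the tree, and essential surjectivity is imported from \cite[Lemma 7.1]{MS19}. More recently, G\'omez and Pol proved a general descent theorem for functors from the orbit category to presentable stable $\infty$-categories which satisfy a Mackey formula and have jointly conservative restrictions \cite[Theorem B]{GP26}. It covers more general ground rings, and Dalezios and G\'omez apply it to arbitrary groups \cite{DG26}. The theorem above can be deduced from it by descending to the subgroups which fix a vertex and adding a cofinality argument.

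Our proof consists of two observations about modules. Let $V$ and $E$ be the sets of vertices and edges of the tree. First, the exact sequence $0\to kE\to kV\to k\to0$ places each module $M$ in a pullback square, and applying $\Map(-,M')$ to this square gives exactly the statement of full faithfulness. Second, an object of the limit can be represented by modules on the vertices and edges, joined by \emph{injective} maps. Their ordinary colimit over the tree is a $kG$--module. If we build it outwards from a vertex $v$, each new vertex is attached along a single edge, so over a finite subgroup of $G_v$ we only ever add projective summands. This gives essential surjectivity. We need no spectral sequence, descent theorem or cofinality argument, and we do not have to turn stable isomorphisms into isomorphisms of modules. The few properties of $\StMod(kG)$ that we use are proved in Section \ref{sec:stmod}, without Gorenstein projective modules.

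For completeness, we also prove the second decomposition theorem of \cite{Gom24} (see Corollary \ref{cor:orbit}). It is stated there for groups with a finite-dimensional cocompact model for $\underline{E}G$. Its first case is known without this hypothesis \cite{GP26}, \cite{DG26}, and our argument rests on the same two inputs as \cite[Theorem B]{GP26}. It is not used for trees.

\begin{introtheorem}
Let $G$ be a group. Let $\mathscr{F}$ be either a family of finite subgroups containing all finite $p$-subgroups, or the collection of simplex stabilizers of a simplicial model for $\underline{E}G$. Then restriction induces a symmetric monoidal equivalence
$$\StMod(kG)\xrightarrow{\ \simeq\ }\varprojlim_{G/H\in\mathcal{O}_{\mathscr{F}}(G)^\op}\StMod(kH).$$
\end{introtheorem}

We end with the exact sequence for the Picard group (see Corollary \ref{cor:pic}). We do not revisit the computations for particular groups which are derived from these results in \cite{Gom24}.

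\medskip
\noindent\textbf{Attribution.} The use of $0\to kE\to kV\to k\to 0$ to obtain Mayer--Vietoris sequences is classical \cite{Chi76}. Our glued module is the zeroth homology of a coefficient system on the tree, and the study of such homology through the distance to a vertex is familiar from representations of $p$-adic groups; see for instance \cite{Pas04}. A mapping cone version of this module is considered in \cite{MS19}, and a formula for the inverse equivalence is recorded, after the theorem has been proved, in \cite[Remark 3.4]{Gom24}. The model structure below is that of \cite{Gom24} for groups of type $\Phi$, and its description by transfer from finite subgroups appears in \cite{DG26}. No result of \cite{Gom24}, \cite{GP26} or \cite{DG26} is used in our proofs.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p>0$, modules need not be finitely generated, and $\otimes$ is taken over $k$ with the diagonal action.

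\subsection{Weak equivalences}

Let $F$ be a finite group. Projective and injective $kF$--modules coincide. They are closed under sums, products, restriction, induction between finite groups, and tensoring with any module. Projectivity is detected on a Sylow $p$-subgroup, and a $kF$--module of finite projective dimension is projective. A \textit{stable equivalence} is a $kF$--homomorphism which is invertible modulo maps factoring through projectives. A surjection (resp.\ an injection) is a stable equivalence exactly when its kernel (resp.\ cokernel) is projective.

\begin{definition}
Let $H$ be any group. A homomorphism of $kH$--modules is a \textit{weak equivalence} if it is a stable equivalence over each finite subgroup of $H$. We write $\StMod(kH)$ for the $\infty$-categorical localization of $\Mod(kH)$ at the weak equivalences.
\end{definition}

Any homomorphism $f$ can be made surjective by adding a free module to its source. If $K$ is the resulting kernel, then $f$ is a weak equivalence if and only if $K$ is projective over each finite subgroup. In particular, it suffices to test finite $p$-subgroups, and $\otimes$ preserves weak equivalences in each variable.

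We write $k^H$ for the module of all functions $H\to k$. Over a finite subgroup $F$ it is a product of copies of $kF$. Hence $k^H\otimes M$ is projective over $F$ for every $kF$--module $M$.

\subsection{Groups of type $\Phi$}

A group has \textit{type $\Phi$} if finiteness of the projective dimension of its modules is detected on finite subgroups. This class is closed under subgroups and contains the groups with a finite-dimensional model for $\underline{E}G$ \cite[Section 2]{MS19}. The Mazza--Symonds stable category of such a group is triangulated, short exact sequences give triangles, and the zero objects are the modules of finite projective dimension \cite[Section 3]{MS19}.

Thus, with $f$ and $K$ as above, $f$ is invertible in that category if and only if $K$ has finite projective dimension, that is, if and only if $f$ is a weak equivalence. So for groups of type $\Phi$ our $\StMod(kH)$ is the $\infty$-category of \cite{Gom24}. This identification is our only use of the hypothesis.

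\subsection{Localizations}

We need the following general facts.

\begin{itemize}
\item[(L1)] Functors which preserve weak equivalences, and natural transformations between them, pass to localizations. Hence so do adjunctions between such functors. If a symmetric monoidal product preserves weak equivalences in each variable, the localization is functorially symmetric monoidal \cite[Section 4.1.7]{HA}. Mapping spaces can be computed in the hammock localization \cite{DK80}, a simplicial category which is strictly functorial in the category with weak equivalences.

\item[(L2)] Let $\mathcal{M}$ be a model category in which all objects are fibrant. Only weak equivalences become invertible in its localization, and every morphism out of a cofibrant object is represented in $\mathcal{M}$ \cite[Theorem 1.2.10]{Hov99}. The localization has finite limits, pullbacks along fibrations remain pullbacks, and localization commutes with arbitrary products of such model categories \cite[Sections 7.5 and 7.7]{Cis19}.

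\item[(L3)] Let $U\colon\mathcal{N}\to\mathcal{M}$ have a left adjoint $\Lambda$, where $\mathcal{N}$ is locally presentable and $\mathcal{M}$ is a cofibrantly generated model category with generating trivial cofibrations $\mathcal{J}$. If $U$ sends relative $\Lambda\mathcal{J}$-cell complexes to weak equivalences, then $\mathcal{N}$ has a combinatorial model structure whose weak equivalences and fibrations are created by $U$ \cite[Theorem 11.3.2]{Hir03}.
\end{itemize}

\section{The Stable Module $\infty$-Category of a $G$-Set}\label{sec:stmod}

Fix a group $G$. We index modules by $G$-sets instead of subgroups, so that restriction becomes strictly functorial.

\begin{definition}
For a $G$-set $X$, let $\Mod(X)$ be the category of families $(M_x)_{x\in X}$ of vector spaces with a $G$-action given by linear maps $g\colon M_x\to M_{gx}$. A morphism $M\to N$ is a \textit{weak equivalence} if each $M_x\to N_x$ is a weak equivalence of $kG_x$--modules. We denote the localization by $\StMod(X)$.
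\end{definition}

A $G$-map $f\colon X\to Z$ gives a functor $f^*$, with $(f^*M)_x=M_{f(x)}$, which preserves weak equivalences and the pointwise tensor product. By (L1), $\StMod(-)$ is a contravariant functor from $G$-sets to symmetric monoidal $\infty$-categories. Its value at a point is $\StMod(kG)$. Limits and equivalences of symmetric monoidal $\infty$-categories are detected on underlying $\infty$-categories, so the tensor product will need no further attention.

\begin{proposition}\label{prop:basic}
Let $X$ be a $G$-set.
\begin{itemize}
\item[(a)] The weak equivalences belong to a combinatorial model structure on $\Mod(X)$ whose fibrations are the surjections.
\item[(b)] Evaluation at orbit representatives gives $\StMod(X)\simeq\prod_{x}\StMod(kG_x)$. In particular, $\StMod(-)$ takes disjoint unions to products.
\item[(c)] The $\infty$-category $\StMod(X)$ is stable.
\end{itemize}
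\end{proposition}

\begin{proof}
For $F$ finite, $\Mod(kF)$ has a cofibrantly generated model structure given by the stable equivalences and the surjections, with generating trivial cofibration $0\to kF$ \cite[Theorem 2.2.12]{Hov99}. For any group $H$, apply (L3) to the restriction $\Mod(kH)\to\prod_F\Mod(kF)$, where $F$ runs over the finite subgroups. The relative cell complexes are the inclusions $M\to M\oplus(\text{free})$, which are weak equivalences. Since $\Mod(X)\simeq\prod_x\Mod(kG_x)$, we obtain (a), and (b) follows from (L2).

For (c) it suffices to treat $\StMod(kH)$. It is pointed, and by (L2) it has finite limits and short exact sequences are fibre sequences. Let $I$ be the augmentation ideal and let $J=k^H/k$. The middle terms of
$$I\otimes M\to kH\otimes M\to M\qquad\text{and}\qquad k\to k^H\to J$$
vanish in $\StMod(kH)$. So the loop functor is $I\otimes-$, and $I\otimes J\simeq k$. Hence the loop functor is invertible, which implies stability \cite[Corollary 1.4.2.27]{HA}.
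\end{proof}

The functor $f^*\colon\Mod(Z)\to\Mod(X)$ has a left and a right adjoint, given by
$$(f_!M)_z=\bigoplus_{f(x)=z}M_x,\qquad (f_*M)_z=\prod_{f(x)=z}M_x.$$

\begin{lemma}\label{lem:adj}
Both $f_!$ and $f_*$ preserve weak equivalences. Hence the adjunctions $f_!\dashv f^*\dashv f_*$ pass to stable module $\infty$-categories, with the same units and counits.
\end{lemma}

\begin{proof}
Over a finite subgroup $F\leq G_z$, the modules $(f_!M)_z$ and $(f_*M)_z$ are the sum and the product of the modules $\Ind_{F_x}^FM_x$, where $x$ runs over representatives of the $F$-orbits in $f^{-1}(z)$. Induction, sums and products preserve projectives, and therefore stable equivalences. Now use (L1).
\end{proof}

\section{Actions on Trees}\label{sec:trees}

Let $G$ act on a tree with vertex set $V$ and edge set $E$. As in \cite{DD89} and \cite{Gom24}, the tree is oriented and its incidence maps $\iota,\tau\colon E\to V$ are $G$-maps. We view the quotient graph $\Gamma$ as a category. Its objects are the orbits $\sigma\subseteq V\sqcup E$, and each edge orbit $\sigma$ has two arrows $\sigma\to\iota\sigma$ and $\sigma\to\tau\sigma$, which are distinct even for a loop. These arrows give a diagram of $G$-sets.

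\begin{remark}\label{rem:limit}
We first rewrite the limit over the graph of groups. Choose $x_\sigma\in\sigma$, with stabilizer $G_\sigma$. For each arrow $\alpha\colon\sigma\to\rho$ choose $g_\alpha$ with $\alpha(x_\sigma)=g_\alpha x_\rho$. The graph of groups sends $\alpha$ to the homomorphism $G_\sigma\to G_\rho$, $h\mapsto g_\alpha^{-1}hg_\alpha$. Evaluation at $x_\sigma$ identifies $\StMod(\sigma)$ with $\StMod(kG_\sigma)$, and the natural monoidal isomorphism $g_\alpha\colon M_{x_\rho}\to(\alpha^*M)_{x_\sigma}$ identifies restriction along this homomorphism with $\alpha^*$.

No two non-identity arrows of $\Gamma$ compose. Hence we have an equivalence of diagrams, and their limit is the pullback of
$$\prod_{\rho\subseteq V}\StMod(\rho)\longrightarrow\prod_{\alpha\colon\sigma\to\rho}\StMod(\sigma)\longleftarrow\prod_{\sigma\subseteq E}\StMod(\sigma),$$
where $\alpha$ runs over the non-identity arrows. By Proposition \ref{prop:basic}(b), the comparison functor is therefore the functor
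$$\Psi\colon\StMod(kG)\longrightarrow\StMod(V)\times_{\StMod(E\sqcup E)}\StMod(E)$$
induced by the commutative square of $G$-sets
\begin{equation}\label{eq:square}
\begin{tikzcd}
E\sqcup E\arrow[r,"{(\iota,\tau)}"]\arrow[d,"{(1,1)}"'] & V\arrow[d]\\
E\arrow[r] & \ast.
\end{tikzcd}
\end{equation}
\end{remark}

\begin{definition}
A \textit{gluing datum} consists of $M\in\Mod(V)$, $N\in\Mod(E)$ and weak equivalences $N\to\iota^*M$ and $N\to\tau^*M$. We write $a_{e,w}\colon N_e\to M_w$ for their components, where $w$ is an endpoint of the edge $e$. The \textit{amalgam} of the datum is the $kG$--module
$$L=\Big(\bigoplus_{w\in V}M_w\Big)\Big/\big\langle\, a_{e,\iota e}(n)-a_{e,\tau e}(n)\mid e\in E,\ n\in N_e\,\big\rangle.$$
\end{definition}

\begin{lemma}\label{lem:glue}
If all the maps $a_{e,w}$ are injective, then for every vertex $v$ the canonical map $M_v\to L$ is a weak equivalence of $kG_v$--modules.
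\end{lemma}

\begin{proof}
Let $F\leq G_v$ be finite. Define the $kF$--module $L_r$ like $L$, but using only the ball of radius $r$ about $v$. Then $L_0=M_v$ and $L=\varinjlim L_r$. Each vertex $w$ at distance $r\geq1$ from $v$ is joined to the previous ball by exactly one edge $e(w)$, and there are no other new edges. Hence $L_{r-1}\to L_r$ is a pushout of the injection
$$\bigoplus_{d(v,w)=r}N_{e(w)}\longrightarrow\bigoplus_{d(v,w)=r}M_w.$$
So it is injective, with cokernel $\bigoplus_w M_w/N_{e(w)}$. The group $F$ permutes these summands. The stabilizer $F_w$ fixes $v$ and $w$, and thus $e(w)$. Since $a_{e(w),w}$ is an injective weak equivalence, $M_w/N_{e(w)}$ is projective over $F_w$. The cokernel is then a sum of modules induced from projectives, so it is projective over $F$. Consequently each $L_{r-1}\to L_r$ splits, and $L=M_v\oplus(\text{projective})$ as a $kF$--module.
\end{proof}

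\begin{theorem}\label{thm:tree}
For any group $G$ acting on a tree, and in particular for one of type $\Phi$, restriction induces a symmetric monoidal equivalence
$$\StMod(kG)\xrightarrow{\ \simeq\ }\varprojlim_{\sigma\in\Gamma^\op}\StMod(kG_\sigma).$$
\end{theorem}

\begin{proof}
We show that the functor $\Psi$ of Remark \ref{rem:limit} is an equivalence.

\smallskip
\noindent\textit{Full faithfulness.} Let $M,M'$ be $kG$--modules. For a $G$-set $X$, let $c_X\colon X\to\ast$ be the projection. Then $(c_X)_!c_X^*M=kX\otimes M$, and the unit $\eta_X\colon c_X^*M\to c_X^*(kX\otimes M)$ is $m\mapsto x\otimes m$ at the point $x$. Lemma \ref{lem:adj} gives an equivalence
\begin{equation}\label{eq:maps}
\Map(kX\otimes M,M')\xrightarrow{\ \simeq\ }\Map(c_X^*M,c_X^*M'),\qquad u\mapsto c_X^*(u)\circ\eta_X.
\end{equation}
In the hammock localizations this map is strictly natural in $X$, because $f^*\eta_Z=c_X^*(kf\otimes1)\circ\eta_X$ for every $f\colon X\to Z$. Now linearize (\ref{eq:square}) and tensor with $M$:
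$$\begin{tikzcd}
(kE\oplus kE)\otimes M\arrow[r]\arrow[d] & kV\otimes M\arrow[d]\\
kE\otimes M\arrow[r] & M.
\end{tikzcd}$$
This is a pullback of modules. It is enough to check this for $M=k$. If $x\in kV$ and $y\in kE$ have the same augmentation, the equations $\iota s+\tau t=x$ and $s+t=y$ reduce to $(\iota-\tau)s=x-\tau y$. This has a unique solution, since $0\to kE\xrightarrow{\iota-\tau}kV\to k\to0$ is exact for a tree.

The right vertical map is surjective. So the square is a pullback in $\StMod(kG)$ by (L2), and hence a pushout by stability. Applying $\Map(-,M')$ and (\ref{eq:maps}), we find that
$$\Map(M,M')\to\Map(c_V^*M,c_V^*M')\times_{\Map(c_{E\sqcup E}^*M,\,c_{E\sqcup E}^*M')}\Map(c_E^*M,c_E^*M')$$
is an equivalence. This is the map induced by $\Psi$.

\smallskip
\noindent\textit{Essential surjectivity.} An object of the pullback consists of $M\in\Mod(V)$, $N\in\Mod(E)$ and equivalences $N\simeq\iota^*M$ and $N\simeq\tau^*M$ in $\StMod(E)$. We may take $N$ cofibrant, and then by (L2) the object is represented by a gluing datum. Replace $M_w$ and $a_{e,w}$ by
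$$M_w\oplus\Big(k^G\otimes\bigoplus_{e\ni w}N_e\Big)\qquad\text{and}\qquad n\mapsto\big(a_{e,w}(n),\,1\otimes n\big),$$
where the sum is over the edges at $w$ and $1\in k^G$ is the constant function. The new summand is projective over the finite subgroups of $G_w$. Thus the projection onto the old $M$ is a weak equivalence compatible with the gluing maps, and the new datum represents the same object. Its gluing maps are injective.

Let $L$ be its amalgam. By Lemma \ref{lem:glue}, the canonical map $M\to c_V^*L$ is a weak equivalence. By the definition of $L$, the two composites
$$N\to\iota^*M\to c_E^*L\qquad\text{and}\qquad N\to\tau^*M\to c_E^*L$$
are equal, and they are weak equivalences. These maps form an equivalence from the given object to $\Psi(L)$.
\end{proof}

\section{Actions with Contractible Fixed Points}

This section is independent of the previous one. As in faithfully flat descent, we pass to a cover over which the statement is formal. The concluding comparison of adjoints is standard.

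Let $X\colon\mathcal{I}\to G\text{-}\mathrm{Set}$ be a small diagram. For $H\leq G$, let $X^H$ be the category of pairs $(i,x)$ with $x\in X_i^H$, whose morphisms $(i,x)\to(j,x')$ are the arrows $i\to j$ taking $x$ to $x'$. Its classifying space $|X^H|$ is the colimit of the sets $X_i^H$ in the $\infty$-category of spaces \cite[Corollary 3.3.4.6]{HTT}.

\begin{proposition}\label{prop:criterion}
If $|X^P|$ is contractible for every finite $p$-subgroup $P\leq G$, including the trivial one, then
$$\Psi\colon\StMod(kG)\to\C:=\varprojlim_{i\in\mathcal{I}^\op}\StMod(X_i)$$
is a symmetric monoidal equivalence.
\end{proposition}

\begin{proof}
Let $Y=\bigsqcup_PG/P$, with $P$ ranging over the finite $p$-subgroups, and write $q$ for any projection $Y\times Z\to Z$. We have a commutative square
$$\begin{tikzcd}
\StMod(kG)\arrow[r,"\Psi"]\arrow[d,"q^*"'] & \C\arrow[d,"q^*"]\\
\StMod(Y)\arrow[r,"\Psi_Y"] & \varprojlim_i\StMod(Y\times X_i).
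\end{tikzcd}$$
Every finite $p$-subgroup fixes a point of $Y$, so $q^*\colon\Mod(Z)\to\Mod(Y\times Z)$ reflects weak equivalences. By (L2), both vertical functors are conservative.

\smallskip
\noindent\textit{Step 1: $\Psi_Y$ is an equivalence.} The restriction of $\StMod(-)$ to the orbit category $\mathcal{O}(G)$ extends to presheaves of spaces by $S(\mathcal{X})=\varprojlim_{G/H\to\mathcal{X}}\StMod(G/H)$, and $S$ takes colimits to limits \cite[Lemma 5.1.5.5 and Theorem 5.1.5.6]{HTT}. A $G$-set $Z$ defines the presheaf $hZ\colon G/H\mapsto Z^H$. The natural functor $\StMod(Z)\to S(hZ)$ is an equivalence for orbits, and hence for all $Z$ by Proposition \ref{prop:basic}(b). It remains to see that $\varinjlim_ih(Y\times X_i)\to hY$ is an equivalence. At $G/H$ this map is the projection $Y^H\times|X^H|\to Y^H$. Either $Y^H$ is empty, or $H$ is a finite $p$-group and $|X^H|$ is contractible.

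\smallskip
\noindent\textit{Step 2: $\Psi$ is compatible with $q_!$.} Let $A\in\StMod(Y)$, with unit $\eta\colon A\to q^*q_!A$, and let $B=(B_i)\in\C$. We claim that
\begin{equation}\label{eq:bc}
\Map(\Psi q_!A,B)\to\Map(\Psi_YA,q^*B),\qquad u\mapsto q^*(u)\circ\Psi_Y(\eta),
\end{equation}
is an equivalence. Writing $\pi_i$ for the projections which forget $X_i$, it is the limit of the maps $\Map(\pi_i^*q_!A,B_i)\to\Map(\pi_i^*A,q^*B_i)$. Now $\pi_i^*q_!A=q_!\pi_i^*A$, as both are the constant family $\bigoplus_yA_y$, and $\pi_i^*\eta$ is the unit at $\pi_i^*A$. So each of these maps is an adjunction equivalence from Lemma \ref{lem:adj}.

\smallskip
\noindent\textit{Step 3: conclusion.} The localization of a combinatorial model category is presentable \cite[Proposition 1.3.4.22]{HA}, and all the functors $f^*$ are left adjoints. Hence $\C$ is presentable, and $\Psi$ preserves colimits and has a right adjoint $R$ \cite[Proposition 5.5.3.13 and Corollary 5.5.2.9]{HTT}. By (\ref{eq:bc}),
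$$\Map(A,q^*RB)\simeq\Map(\Psi_YA,q^*B)$$
naturally in $B$. Since $\Psi_Y$ is essentially surjective and $q^*$ is conservative, $R$ is conservative.

For $M\in\StMod(kG)$, the equivalence (\ref{eq:bc}) identifies the map $\Map(q_!A,M)\to\Map(\Psi q_!A,\Psi M)$ with the map $\Map(A,q^*M)\to\Map(\Psi_YA,\Psi_Yq^*M)$, which is an equivalence by Step 1. As $A$ is arbitrary, $q^*$ inverts the unit $M\to R\Psi M$. So the unit is invertible. By a triangle identity $R$ inverts the counit, which is therefore invertible too.
\end{proof}

For a set $\mathscr{F}$ of subgroups closed under conjugation, let $\mathcal{O}_{\mathscr{F}}(G)$ be the category of orbits $G/H$ with $H\in\mathscr{F}$. A simplicial model $D$ for $\underline{E}G$ is understood to be a $G$-CW complex, so stabilizers fix their simplices pointwise. We write $\Stab$ for the set of these stabilizers.

\begin{corollary}\label{cor:orbit}
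If $\mathscr{F}$ contains all finite $p$-subgroups, or if $\mathscr{F}=\Stab$, then restriction induces a symmetric monoidal equivalence of stable $\infty$-categories
$$\StMod(kG)\xrightarrow{\ \simeq\ }\varprojlim_{G/H\in\mathcal{O}_{\mathscr{F}}(G)^\op}\StMod(kH).$$
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop:criterion} to the inclusion $X$ of $\mathcal{O}_{\mathscr{F}}(G)$ into $G$-sets. There is at most one map of orbits taking $x$ to $x'$, and it exists exactly when $G_x\leq G_{x'}$. So $X^P$ is equivalent to the poset $\mathscr{F}_{\geq P}$ of members of $\mathscr{F}$ which contain $P$. In the first case this poset has a least element.

In the second case, order the simplices of $D^P$ by reverse inclusion, and map them to $\Stab_{\geq P}$ by $\sigma\mapsto G_\sigma$. For $K\in\Stab_{\geq P}$, the preimage of $\Stab_{\geq K}$ is the poset of simplices of $D^K$, which is contractible. A map of posets with this property is a homotopy equivalence \cite[Proposition 1.6]{Qui78}. Hence $|\Stab_{\geq P}|\simeq D^P$ is contractible.
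\end{proof}

\begin{example}
Suppose that $D$ has a simplex $\Delta$ whose faces represent each orbit of simplices exactly once. For the diagram $\sigma\mapsto G/G_\sigma$ on the faces of $\Delta$, the category $X^P$ is the poset of simplices of $D^P$. Thus $\StMod(kG)\simeq\varprojlim_{\sigma\subseteq\Delta}\StMod(kG_\sigma)$. For a triangle with trivial face group this is \cite[Proposition 5.17]{Gom24}.
\end{example}

\section{The Picard Group}

Let $T(H)$ be the Picard group of $\StMod(kH)$, and let $\widehat{\mathrm{Aut}}_H(k)$ be the group of stable automorphisms of the trivial module. We recover the exact sequence of \cite[Corollary 5.2]{Gom24}; compare \cite[Section 7]{MS19}.

\begin{corollary}\label{cor:pic}
If $G$ acts on a tree with quotient graph $\Gamma$, there is an exact sequence
$$\prod_{\rho\in V\Gamma}\widehat{\mathrm{Aut}}_{G_\rho}(k)\to\prod_{\sigma\in E\Gamma}\widehat{\mathrm{Aut}}_{G_\sigma}(k)\to T(G)\to\prod_{\rho\in V\Gamma}T(G_\rho)\to\prod_{\sigma\in E\Gamma}T(G_\sigma)$$
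whose outer maps are the differences of the two restrictions.
\end{corollary}

\begin{proof}
The functor $\Pic$, with values in connective spectra, preserves limits \cite[Proposition 2.2.3]{MS16}. By Theorem \ref{thm:tree}, $\Pic\StMod(kG)$ is the fibre, in connective spectra, of $\iota^*-\tau^*\colon\Pic\StMod(V)\to\Pic\StMod(E)$. Now take the exact sequence of homotopy groups and use Proposition \ref{prop:basic}(b).
\end{proof}

\end{document}
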